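\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rd}{{\rm d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Asymptotics of Dunkl Operators via Hyponormal Operators]{Asymptotics of Dunkl Operators and Oscillatory Bessel Functions via Hyponormal Operators}
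\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We identify the limits of rational Dunkl operators of the classical root systems as the rank tends to infinity. A coordinate and its Dunkl operator converge in non-commutative distribution to the real and imaginary parts of a hyponormal operator with rank-one self-commutator. The limits that occur are exactly the mixtures of those indexed by Pincus principal functions, that is, by densities on the phase plane with values in $[0,1]$. From this classification we derive a sharp large-$N$ uncertainty principle for the Dunkl transform. As an application, we study generalized Bessel functions at imaginary arguments, for every positive multiplicity and arbitrarily large coupling. We give an explicit bound for their exponential order, and show that it is attained if and only if the two limiting spectra have a coupling with density at most $1/2\pi$.
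\end{abstract}

\tableofcontents

\section{Introduction}

Generalized Bessel functions include the spherical integrals of random matrix theory and the Harish-Chandra integrals of compact groups. At real arguments, their behavior as the number $N$ of variables grows is now well understood. The logarithm is of order $N^2$, and its leading coefficient is given by the action of a one-dimensional fluid. This was predicted by Matytsin \cite{Ma} and proved for square and rectangular spherical integrals in \cite{GZ,GH}. Huang and McSwiggen \cite{HM} extended it to the Bessel functions of the classical root systems, using large deviations of radial Dunkl processes.

These results leave out two central parts of Dunkl theory. The first is the Dunkl operators themselves. Huang and McSwiggen ask whether these have analogues of infinite rank, and whether such analogues are related to known objects of non-commutative probability. The second is the Dunkl transform. Its kernel on invariant functions is the Bessel function at \emph{imaginary} arguments, which oscillates and so is not a transition density. For the unitary group, Novak \cite{No} treats complex couplings in a small disc. In the closely related setting of two-dimensional Yang--Mills theory, physicists found a phase transition at larger coupling \cite{DK,GM}.

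This paper answers the first question for rational Dunkl operators, and uses the answer to locate the phase transition of the Dunkl transform. The limiting objects have been studied in operator theory since the 1960's. They are the pairs of self-adjoint operators with
\begin{equation}\label{e:intro}
[X,P]=i\,|\xi\rangle\langle\xi|,
\end{equation}
so that $X-iP$ is hyponormal. In the bounded case, such pairs were classified by Pincus and Carey in terms of a \emph{principal function} $g:\R^2\to[0,1]$; see \cite{Pi,CP,MP}.

Several earlier ideas are close to ours. Rank-one commutators underlie the classical Calogero--Moser system \cite{KKS}, and Polychronakos \cite{Po} interpreted the corresponding matrices as droplets of an incompressible fluid. Physicists regard Calogero particles as obeying Haldane's fractional exclusion principle \cite{Ha}, which leads to a Thomas--Fermi theory \cite{SB}. Lundholm and Solovej \cite{LS} proved local energy inequalities that express this principle. The bound $g\le1$ is an exact asymptotic form of it. Finally, Sergeev and Veselov \cite{SV} defined Dunkl operators at infinity algebraically, with $N$ replaced by a formal parameter. Our limits are of a different kind, since they describe the operators on Hilbert space, in arbitrary states.

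\subsection{Summary of contributions}

Let $k>0$ be the multiplicity of the roots $e_i\pm e_j$. Set $\kappa=kN$ in type $A$ and $\kappa=2kN$ in types $B$, $C$ and $D$. Let $X_N$ be multiplication by $x_1$, and let $P_N=-iT_1/\kappa$, where $T_1$ is the first Dunkl operator. Write $\cG$ for the set of measurable $g:\R^2\to[0,1]$ with integral $2\pi$. Outside type $A$ we also require $g(-s,-y)=g(s,y)$.

\begin{thm}[Informal version of Theorem \ref{t:main}]
Suppose that $\kappa\to\infty$, and that the multiplicity of the roots $e_i$, if present, is $o(\kappa)$. For every $g\in\cG$ there are Weyl group--invariant states in which $(X_N,P_N)$ converges in non-commutative distribution to the solution of \eqref{e:intro} with principal function $g$. Conversely, every limit along a tight sequence of invariant states is a mixture of these.
\end{thm}

In particular, the limit depends on the multiplicity only through the scaling. Call two probability measures $\mu,\nu$ on $\R$ \emph{admissible} if they are the marginals of $g/2\pi$ for some $g\in\cG$.

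\begin{thm}[Informal version of Theorem \ref{t:UP}]
If $(\mu,\nu)$ is admissible, there are invariant functions concentrated on configurations with empirical measure near $\mu$ whose Dunkl transforms are concentrated on configurations with empirical measure near $\nu$. Otherwise the norm of the Dunkl transform between these two sets of configurations is at most $e^{-c\kappa N}$ for some $c>0$.
\end{thm}

Our main application concerns the generalized Bessel function $J$. We write $\Sigma(\mu)=\iint\log|s-s'|\,\rd\mu(s)\,\rd\mu(s')$.

\begin{thm}[Informal version of Theorem \ref{t:Bessel}]
Fix the multiplicities. If the empirical measures of $x,a\in\R^N$ converge to $\mu,\nu$, then
\[
\limsup_{N\to\infty}\frac1{\kappa N}\log|J(a,i\kappa x)|\le-\frac34-\frac{\Sigma(\mu)+\Sigma(\nu)}2 .
\]
Equality holds for some such sequence if and only if $(\mu,\nu)$ is admissible.
\end{thm}

Because $J$ has zeros, equality cannot be expected for every sequence. The theorem covers the orthogonal, unitary and symplectic Itzykson--Zuber integrals, as well as the Harish-Chandra integrals of all classical compact groups.

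For pairs that are not admissible we prove a strict inequality, but we do not compute the exponent. We also do not treat Cherednik operators, or the regime of \cite{HM} in which the multiplicity of the roots $e_i$ is proportional to $N$.

\subsection{Organization of the paper}

Section \ref{s:dunkl} recalls the Dunkl transform and derives the commutation relations that we need. Section \ref{s:hypo} constructs the principal function for possibly unbounded operators. In Section \ref{s:limit} we classify the limits of Dunkl operators. Section \ref{s:UP} contains the uncertainty principle, and Section \ref{s:bessel} the asymptotics of Bessel functions.

\section{Preliminaries on Dunkl theory}\label{s:dunkl}

\subsection{Root systems and scaling}

Let $N\ge3$, and let $\Phi$ be one of the root systems $A_{N-1}$, $B_N$, $D_N$ in $\R^N$, with Weyl group $W$ and reflections $r_\alpha$. In type $A$ we work on all of $\R^N$. Type $C$ gives the same operators as type $B$. The roots $e_i\pm e_j$ have multiplicity $k>0$. The roots $e_i$ have multiplicity $k_0\ge0$, and we put $k_0=0$ in types $A$ and $D$. With $\kappa$ as in the introduction, set $M=\kappa N$. The multiplicities may depend on $N$, subject to
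\begin{equation}\label{e:standing}
\kappa\to\infty,\qquad k_0/\kappa\to0 .
\end{equation}
The empirical measure of $x\in\R^N$ is
\[
\mu_x=\frac1{|We_1|}\sum_{v\in We_1}\delta_{\langle v,x\rangle}.
\]
In types $B$ and $D$ it is symmetric about $0$. In these types the measures $\mu,\nu$ below are always assumed symmetric, and elements of $\cG$ are even.

\subsection{The Dunkl transform and generalized Bessel functions}

We refer to \cite{dJ,Ro1,Ro2} for the facts in this subsection. The Dunkl operators and their weight are
\[
T_j=\partial_j+\sum_{\alpha\in\Phi^+}k_\alpha\alpha_j\frac{1-r_\alpha}{\langle\alpha,x\rangle},
\qquad
\Delta(x)=\prod_{\alpha\in\Phi^+}|\langle\alpha,x\rangle|^{2k_\alpha}.
\]
Put $p_j=-iT_j/\kappa$. If $u$ is $W$-invariant, then
\begin{equation}\label{e:leibniz}
T_j(u\psi)=(\partial_ju)\psi+uT_j\psi .
\end{equation}
The generalized Bessel function is the $W$-average of the Dunkl kernel. It satisfies $J(a,z)=J(z,a)$ and $J(ta,z)=J(a,tz)$. For $a\in\R^N$,
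\begin{equation}\label{e:laplace}
J(a,z)=\int e^{\langle\zeta,z\rangle}\,\rd\varrho_a(\zeta),\qquad z\in\C^N,
\end{equation}
where $\varrho_a$ is a probability measure on the ball $\{|\zeta|\le|a|\}$.

Let $\cF$ be the Dunkl transform, scaled so that it fixes $e^{-\kappa|x|^2/2}$. It is unitary on $L^2(\R^N,\Delta\,\rd x)$, commutes with $W$, preserves the Schwartz space, and satisfies
\begin{equation}\label{e:fourier}
\cF^{-1}x_j\cF=p_j,\qquad \cF^{-1}p_j\cF=-x_j .
\end{equation}
In particular, the $p_j$ are essentially self-adjoint on the Schwartz space. Let $\Pi$ be the projection onto the space $\cS_N$ of $W$-invariant functions. With respect to $\Delta\,\rd x$, the operator $\cF\Pi$ has kernel
\begin{equation}\label{e:kernel}
Z_N^{-1}J(a,-i\kappa x),\qquad Z_N=\int e^{-\kappa|x|^2/2}\Delta(x)\,\rd x .
\end{equation}
For fixed multiplicities, the Macdonald--Mehta formula and Stirling's formula give, in all three types,
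\begin{equation}\label{e:Z}
M^{-1}\log Z_N\to-3/4 .
\end{equation}

\subsection{Commutation relations}

Let $\cH_N\supset\cS_N$ be the space of functions invariant under the stabilizer of $e_1$ in $W$. The operators $x_1$ and $p_1$ commute with this stabilizer. We write $X_N,P_N$ for their restrictions to $\cH_N$. For $z,w\in\C\setminus\R$ set
\[
R=R(z)=(X_N-z)^{-1},\qquad S=S(w)=(P_N-w)^{-1}.
\]
A \emph{word} $b$ is a formal product of such resolvents, with arbitrary non-real parameters. We write $b_N$ for its value on $\cH_N$, and $\hat b_N=\Pi b_N\Pi$ for the compression to $\cS_N$. The same notation applies to bounded functions of $X_N$ and $P_N$. Averaging over $W$ shows that
\begin{equation}\label{e:avg}
\hat b_N=\frac1{|We_1|}\sum_{v\in We_1}b\big(\langle v,x\rangle,\langle v,p\rangle\big)\quad\text{on }\cS_N .
\end{equation}
For example, $\Pi f(X_N)\Pi$ is multiplication by $\mu_x(f)$.

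\begin{lem}\label{l:comm}
As $N\to\infty$, the following hold in operator norm.
\begin{enumerate}
\item $RS-SR=iRS\Pi SR+o(1)=iSR\Pi RS+o(1)$.
\item $[\hat b_N,\hat b'_N]=O(1/N)$ for any two words $b,b'$.
\end{enumerate}
\end{lem}

\begin{proof}
On the Schwartz space $[x_j,p_l]=iC_{jl}$, where
\[
\kappa C_{jl}=\delta_{jl}+\sum_{\alpha\in\Phi^+}k_\alpha\frac{2\alpha_j\alpha_l}{|\alpha|^2}\,r_\alpha .
\]
The resolvents of $x_j$ and $p_l$ preserve the Schwartz space, so $RS-SR=iRSC_{11}SR=iSRC_{11}RS$.

On $\cH_N$, the action of $\sigma\in W$ depends only on $v=\sigma e_1$, and $\Pi$ is the average of these actions over $v\in We_1$. The reflections in the roots $e_1-e_j$, and in types $B$ and $D$ also $e_1+e_j$, account for each $v\ne\pm e_1$ exactly once. Since $\kappa=k|We_1|$, it follows that
\[
\|C_{11}-\Pi\|_{\cH_N}\le(1+2k+2k_0)/\kappa\to0 .
\]
This proves (1).

For $j\ne l$ we have $\|C_{jl}\|\le1/N$. Hence a word in $(\pm x_j,\pm p_j)$ commutes with a word in $(\pm x_l,\pm p_l)$ up to $O(1/N)$. Now expand the commutator in (2) using \eqref{e:avg}. The pairs with $v'=\pm v$ make up a fraction $1/N$ of the terms, and each of the other terms is $O(1/N)$.
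\end{proof}

\section{Preliminaries on hyponormal operators}\label{s:hypo}

For bounded operators, the results of this section belong to the theory of Pincus and Carey \cite{Pi,CP,MP}. Our limits can be unbounded, so we give direct proofs. Inner products are linear in the second argument.

\begin{definition}
A \emph{rank-one pair} consists of self-adjoint operators $X,P$ on a Hilbert space and a vector $\xi$ such that, with $\Pi=|\xi\rangle\langle\xi|$, the resolvents $R=(X-z)^{-1}$ and $S=(P-w)^{-1}$ satisfy
\begin{equation}\label{e:pair}
RS-SR=iRS\Pi SR,\qquad z,w\in\C\setminus\R .
\end{equation}
Its \emph{determining function} is $E(z,w)=1+i\langle\xi,R(z)S(w)\xi\rangle$.
\end{definition}

Applying \eqref{e:pair} to $\xi$ on the right and on the left gives
\begin{equation}\label{e:swap}
E^{-1}=1-i\langle\xi,SR\xi\rangle,\qquad RS\xi=E\,SR\xi,\qquad \langle\xi,RS\,\cdot\,\rangle=E\langle\xi,SR\,\cdot\,\rangle .
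\end{equation}
In particular $E$ never vanishes, and $RS\Pi SR=SR\Pi RS$. The relation $RS-SR=iSR\Pi RS$ implies \eqref{e:swap} in the same way, so it is equivalent to \eqref{e:pair}. This second form says that $R$ preserves the domain of $P$, and that there
\begin{equation}\label{e:pair2}
PR-RP=iR\Pi R .
\end{equation}

For integrable $g:\R^2\to[0,1]$ define
\[
E_g(z,w)=\exp\left(\frac i{2\pi}\iint\frac{g(s,y)\,\rd s\,\rd y}{(s-z)(y-w)}\right).
\]
The function $E_g$ determines $g$, by Stieltjes inversion.

\begin{prop}\label{p:pincus}
For every rank-one pair there is a unique integrable $g:\R^2\to[0,1]$, called its principal function, such that $E=E_g$. The marginals of $g/2\pi$ are the spectral measures of $X$ and $P$ in the vector $\xi$.
\end{prop}

\begin{proof}
We may assume $\xi\ne0$. For $\tau=\im z>0$, put $\eta=R(z)\xi$ and
\[
D_z(w)=1+2\tau\langle\eta,S(w)\eta\rangle .
\]
By \eqref{e:swap}, $S\eta=R(z)S\xi/E(z,w)$. Also $2i\tau R(\bar z)R(z)=R(z)-R(\bar z)$. Therefore
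\begin{equation}\label{e:factor}
D_z(w)=E(\bar z,w)/E(z,w).
\end{equation}
On the other hand, $D_z-1$ is the Cauchy transform of a positive measure of mass $2\tau\|\eta\|^2$. By the exponential representation of such functions \cite{AD},
\begin{equation}\label{e:shift}
D_z(w)=\exp\int\frac{g_z(y)\,\rd y}{y-w},\qquad 0\le g_z\le1,\qquad\int g_z(y)\,\rd y=2\tau\|\eta\|^2 .
\end{equation}

For $z,w$ in the upper half-plane, consider $\pi^{-1}\arg D_z(w)\in(0,1)$. As a function of $w$ it is the Poisson integral of $g_z$. As a function of $z$ it is harmonic, by \eqref{e:factor}. It is therefore the double Poisson integral of some $g:\R^2\to[0,1]$; see \cite[Chapter 2]{Ru}. Thus
\begin{equation}\label{e:poisson}
g_z(y)=\frac1\pi\int\frac{\tau}{|s-z|^2}\,g(s,y)\,\rd s .
\end{equation}
Integrate over $y$ and compare with the last identity in \eqref{e:shift}. This shows that the first marginal of $g/2\pi$ has the same Poisson integral as the spectral measure of $X$ in $\xi$. So these measures agree, and $g$ is integrable.

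By \eqref{e:shift} and \eqref{e:poisson}, $D_z(w)=E_g(\bar z,w)/E_g(z,w)$. Hence $E/E_g$ takes the same value at $(z,w)$ and at $(\bar z,w)$. It is then both holomorphic and antiholomorphic in $z$, and it tends to $1$ as $z\to i\infty$. So $E=E_g$. Comparing the terms of order $1/z$ as $z\to i\infty$ identifies the second marginal.
\end{proof}

\begin{lem}\label{l:words}
For every word $b$, the number $\langle\xi,b\,\xi\rangle$ depends only on $b$ and $g$. We denote it by $\omega_g(b)$.
\end{lem}

\begin{proof}
By continuity we may assume that the parameters of $b$ are distinct. By induction on the length, $b\xi$ is a linear combination of vectors $\xi$, $R\xi$, $S\xi$ and $RS\xi$, with coefficients determined by $E$. Indeed, a further factor $R(z')$ is absorbed by the resolvent identity. For a further factor $S(w')$, we first replace $RS\xi$ by $E\,SR\xi$, then use the resolvent identity, and then convert back using \eqref{e:swap}. The inner products of these four kinds of vectors with $\xi$ are given by Proposition \ref{p:pincus}.
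\end{proof}

\begin{lem}\label{l:cov}
Let $(X,P,\xi)$ have principal function $g$, and let $f\in C_c^\infty(\R)$ be real. Then $(P,-X,\xi)$ and $(X,P+f(X),\xi)$ are rank-one pairs. Their principal functions are $g(-y,s)$ and $g(s,y-f(s))$ respectively.
\end{lem}

\begin{proof}
They are rank-one pairs by the two forms of \eqref{e:pair} and by \eqref{e:pair2}. By \eqref{e:swap}, the first has determining function $1/E(-w,z)$, which gives the first formula.

We use primes for the objects attached to the second pair. Take $z=s+i\tau$ and let $\tau\downarrow0$. The map $s\mapsto g(s,\cdot)$ is integrable with values in $L^1(\R)$. So for almost every $s$, \eqref{e:poisson} gives $g_z\to g(s,\cdot)$ in $L^1$, and likewise $g'_z\to g'(s,\cdot)$. Fix such an $s$.

The vectors $\zeta=\sqrt\tau\,\eta$ are bounded, by \eqref{e:shift}. They tend weakly to $0$, because the spectral measure of $X$ in $\xi$ has no atom at $s$. Moreover $\|(f(X)-f(s))\zeta\|\le\sqrt\tau\,\|f'\|_\infty\|\xi\|$. The commutator $[f(X),S]$ is compact, since $f$ is a uniform limit of linear combinations of the functions $(\cdot-z')^{-1}$. Hence $(f(X)-f(s))S\zeta\to0$ for every resolvent $S$ of $P$. The resolvent identity now gives
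\[
D'_z(w)-D_z(w-f(s))=-2\big\langle\zeta,\,S'(w)\,(f(X)-f(s))\,S(w-f(s))\,\zeta\big\rangle\to0 .
\]
Passing to the limit in \eqref{e:shift} yields $g'(s,y)=g(s,y-f(s))$.
\end{proof}

\begin{example}
The following classical model \cite{Pi,MP} is not used below. Let $\rho$ be a bounded probability density with compact support, and let $u$ be bounded and real. On $L^2(\rho\,\rd s)$ take $\xi=1$, let $X$ be multiplication by $s$, and set
\[
P\varphi(s)=u(s)\varphi(s)+i\,\mathrm{p.v.}\!\int\frac{\varphi(s')\rho(s')}{s-s'}\,\rd s' .
\]
The principal function is the indicator of the droplet $\{|y-u(s)|<\pi\rho(s)\}$. This singular integral operator is thus the Dunkl operator of infinite rank attached to a fluid with density $\rho$ and velocity $u$.
\end{example}

\section{Large-$N$ limits of Dunkl operators}\label{s:limit}

A \emph{state} is a unit vector $\psi_N\in\cS_N$. A sequence of states is \emph{tight} if the spectral measures of $X_N$ and $P_N$ in $\psi_N$ form tight families. We give $\cG$ the topology of weak convergence of the measures $g/2\pi$.

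\begin{thm}\label{t:main}
Assume \eqref{e:standing}.
\begin{enumerate}
\item Every $g\in\cG$ is the principal function of a rank-one pair, and there are states $\psi_N$ such that
\begin{equation}\label{e:profile}
\big\|\big(\hat b_N-\omega_g(b)\big)\psi_N\big\|\to0\quad\text{for every word }b .
\end{equation}
If $g$ has finite second moments, the states can be chosen so that also
\begin{equation}\label{e:moments}
\|X_N\psi_N\|^2\to\frac1{2\pi}\iint s^2g,\qquad\|P_N\psi_N\|^2\to\frac1{2\pi}\iint y^2g .
\end{equation}
\item For every tight sequence of states there are a subsequence and a probability measure $m$ on $\cG$ such that, for all words $b^1,\dots,b^n$,
\[
\big\langle\psi_N,\hat b^1_N\cdots\hat b^n_N\psi_N\big\rangle\to\int\omega_g(b^1)\cdots\omega_g(b^n)\,\rd m(g).
\]
\end{enumerate}
\end{thm}

\begin{remark}
In type $A$, the $N$ particles occupy a phase space area of at least $2\pi$, and Planck's constant is $h=2\pi/(kN)$. So each particle excludes an area $kh$. This is Haldane's rule. The theorem shows that it is the only constraint on the limiting density.
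\end{remark}

\subsection{The limiting algebra}

Consider the $C^*$-algebra of bounded sequences of operators on the spaces $\cH_N$, modulo sequences tending to $0$ in norm. Let $\fA$ be the unital $C^*$-subalgebra generated by $\Pi$ and all the $R(z)$ and $S(w)$. It is separable. It contains $f(X)$ and $f(P)$ for every continuous $f$ on the one-point compactification $\overline\R=\R\cup\{\infty\}$.

By Lemma \ref{l:comm}(1), both forms of \eqref{e:pair} hold in $\fA$. The corner $\Pi\fA\Pi$ is generated by the elements $\hat b$, so it is commutative by Lemma \ref{l:comm}(2). Let $\Omega$ be its space of characters. For $\chi\in\Omega$, define probability measures on $\overline\R$ by
\[
\mu_\chi(f)=\chi(\Pi f(X)\Pi),\qquad\nu_\chi(f)=\chi(\Pi f(P)\Pi).
\]
We call $\chi$ \emph{finite} if neither measure charges $\infty$. Let $\cK$ be the set of pairs of marginals of those probability measures on $\overline\R\times\overline\R$ whose restriction to $\R^2$ has density at most $1/2\pi$. The set $\cK$ is convex and weakly compact.

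\begin{prop}\label{p:char}
Let $\chi\in\Omega$.
\begin{enumerate}
\item We have $(\mu_\chi,\nu_\chi)\in\cK$.
\item There is a unique integrable $g_\chi:\R^2\to[0,1]$ with $1+i\chi(\Pi R(z)S(w)\Pi)=E_{g_\chi}(z,w)$.
\item The character $\chi$ is finite if and only if $g_\chi\in\cG$. In that case $g_\chi$ is the principal function of a rank-one pair, and $\chi(\hat b)=\omega_{g_\chi}(b)$ for all words $b$.
\end{enumerate}
\end{prop}

\begin{proof}
Take the GNS representation of the positive functional $A\mapsto\chi(\Pi A\Pi)$ on $\fA$, with cyclic unit vector $\xi$. Since $\chi$ is multiplicative, $\Pi A\xi=\chi(\Pi A\Pi)\xi$ for all $A\in\fA$. So $\Pi$ is represented by $|\xi\rangle\langle\xi|$.

The kernels of $R(z)$ and $S(w)$ do not depend on $z$ and $w$. They are the spectral subspaces on which $X=\infty$ and $P=\infty$. By the two forms of \eqref{e:pair}, $\ker R$ is invariant under every $S(w)$, and $\ker S$ is invariant under every $R(z)$. Both kernels therefore reduce all the resolvents, and their projections commute. The space splits into four reducing subspaces, according to whether $X$ and $P$ are finite or infinite.

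Let $\xi_0$ be the component of $\xi$ in the subspace where both are finite. On this subspace $(X,P,\xi_0)$ is a rank-one pair. Let $g_\chi$ be its principal function. The product $RS$ vanishes on the other three subspaces, which proves (2).

For (1), take the measure $g_\chi/2\pi$ on $\R^2$. Add the spectral measures of the other three components of $\xi$, placed on $\R\times\{\infty\}$, $\{\infty\}\times\R$ and $(\infty,\infty)$. By Proposition \ref{p:pincus}, the sum has marginals $\mu_\chi$ and $\nu_\chi$.

Finally, $\iint g_\chi=2\pi\|\xi_0\|^2$, and $\chi$ is finite exactly when $\xi=\xi_0$. In types $B$ and $D$, \eqref{e:avg} is unchanged when $(X,P)$ is replaced by $(-X,-P)$, so $g_\chi$ is even. Lemma \ref{l:words} completes the proof of (3).
\end{proof}

Let $\psi_N$ be a sequence of states. By separability, every subsequence has a further subsequence along which $\langle\psi_N,A_N\psi_N\rangle$ converges for all $A\in\Pi\fA\Pi$. The limit is integration against a probability measure on $\Omega$, which we call a \emph{limit measure} of the sequence.

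\begin{proof}[Proof of Theorem \ref{t:main}(2)]
By tightness, a limit measure is concentrated on finite characters. The map $\chi\mapsto g_\chi$ is vaguely continuous, because $E_g$ determines $g$ and its kernel lies in $C_0(\R^2)$. Let $m$ be the image of the limit measure under this map, and apply Proposition \ref{p:char}(3).
\end{proof}

\subsection{Construction of states}

We say that the states $\psi_N$ have \emph{profile} $g\in\cG$ if
\begin{equation}\label{e:prof2}
\big\|\big(1+i\Pi R(z)S(w)\Pi-E_g(z,w)\big)\psi_N\big\|\to0,\qquad z,w\in\C\setminus\R .
\end{equation}
Equivalently, every limit measure is concentrated on $\{\chi:g_\chi=g\}$. By Proposition \ref{p:char}, $g$ is then the principal function of a rank-one pair, and \eqref{e:profile} holds.

Let $\cG_2$ be the set of $g\in\cG$ with finite second moments, with the topology of weak convergence together with convergence of second moments. Let $\cG_*\subset\cG_2$ be the set of profiles of sequences that also satisfy \eqref{e:moments}. It suffices to check \eqref{e:prof2} on a countable dense set of $(z,w)$. So a diagonal argument shows that the set of profiles is closed in $\cG$, and that $\cG_*$ is closed in $\cG_2$. We will prove that $\cG_*=\cG_2$.

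\begin{lem}\label{l:disc}
The indicator $g_0$ of the disc $\{s^2+y^2\le2\}$ belongs to $\cG_*$.
\end{lem}

\begin{proof}
Let $\psi_N$ be the normalized Gaussian $e^{-\kappa|x|^2/2}$. Then $P_N\psi_N=iX_N\psi_N$. By the homogeneity of $\Delta$,
\[
\|P_N\psi_N\|^2=\|X_N\psi_N\|^2=\frac{N+2\sum_{\alpha\in\Phi^+}k_\alpha}{2\kappa N}\to\frac12 .
\]
Hence any limit measure is concentrated on finite characters, and the mean of $\frac1{2\pi}\iint(s^2+y^2)g_\chi$ under it is at most $1$. On $\cG$ this functional is at least $1$, with equality only at $g_0$. So $g_\chi=g_0$ almost surely.
\end{proof}

A \emph{shear} is a map $(s,y)\mapsto(s,y+f(s))$ or $(s,y)\mapsto(s+f(y),y)$, where $f$ is bounded, measurable and compactly supported. In types $B$ and $D$ we require $f$ to be odd.

\begin{lem}\label{l:shear}
The set $\cG_*$ is invariant under shears.
\end{lem}

\begin{proof}
Let the states $\psi_N$ have profile $g$ and satisfy \eqref{e:moments}. By \eqref{e:fourier} and Lemma \ref{l:cov}, the states $\cF\psi_N$ have profile $g(-y,s)$. So $\cG_*$ is invariant under rotation by a right angle, and it is enough to treat vertical shears. Any $f$ as above is an almost everywhere limit of uniformly bounded functions in $C_c^\infty(\R)$, which can be taken odd if $f$ is. The corresponding images of $g$ converge in $\cG_2$. We may therefore assume that $f$ is smooth.

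Let $\phi$ be a primitive of $f$, and let $U_N=\exp(i\kappa\sum_j\phi(x_j))$. This function is $W$-invariant. So $U_N$ commutes with $\Pi$ and $X_N$, and by \eqref{e:leibniz},
\[
U_N^*P_NU_N=P_N+f(X_N).
\]
The resolvents of the right side lie in $\fA$. This follows from the Neumann series when $|\im w|>\|f\|_\infty$, and by analytic continuation for other $w$. In the representation attached to a finite character, they become the resolvents of $P+f(X)$. By Lemma \ref{l:cov}, the states $U_N\psi_N$ have profile $g(s,y-f(s))$.

It remains to check \eqref{e:moments}. The norm $\|X_N\psi_N\|$ is unchanged. Let $u_L(y)=y\,\theta(y/L)$, where $\theta\in C_c(\R)$ takes values in $[0,1]$ and equals $1$ near $0$. Then
\[
\|(P_N-u_L(P_N))\psi_N\|^2\le\|P_N\psi_N\|^2-\|u_L(P_N)\psi_N\|^2,
\]
and the right side tends to $0$ as $N\to\infty$ and then $L\to\infty$. For fixed $L$, the norm $\|(u_L(P_N)+f(X_N))\psi_N\|$ converges to its value in the limiting pair. Hence $\|P_NU_N\psi_N\|\to\|(P+f(X))\xi\|$, as required.
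\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
Call the squares of the grid $\epsilon\Z^2$ \emph{cells}. We first show that any union of $n$ cells, assumed symmetric about the origin in types $B$ and $D$, can be carried to any other such union by shears. Fix $n$ rows of the grid, placed symmetrically in types $B$ and $D$. We use three shears, each of which translates rows or columns by multiples of $\epsilon$.
\begin{enumerate}
\item Translate the occupied rows so that no two cells share a column.
\item Translate the occupied columns so that there is one cell in each of the fixed rows.
\item Translate those rows so that all the cells lie on the diagonal.
\end{enumerate}
In types $B$ and $D$, each step can be done with an odd shear. For the first step, move the rows of the upper half-plane into disjoint ranges of columns in the right half-plane. The final configuration depends only on $n$, and shears are invertible. This proves the claim.

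Now let $g\in\cG$ have compact support. Let $Q_\epsilon$ be the union of the cells that meet the disc of Lemma \ref{l:disc}. Choose unions $Q'_\epsilon$ of the same number of cells, contained in a fixed box, whose indicators converge weakly to $g$ as $\epsilon\to0$. To do this, divide the plane into squares of side about $\sqrt\epsilon$, and fill the proportion of each square prescribed by the mean of $g$ on it. The total is then corrected by adding or removing $o(\epsilon^{-2})$ cells. In types $B$ and $D$ we do this symmetrically.

Shears that carry $Q_\epsilon$ to $Q'_\epsilon$ carry the disc to a subset of $Q'_\epsilon$ whose complement in $Q'_\epsilon$ has area $o(1)$. By Lemmas \ref{l:disc} and \ref{l:shear}, the indicators of these subsets lie in $\cG_*$. They converge to $g$ in $\cG_2$, so $g\in\cG_*$.

Finally, compactly supported functions are dense in $\cG$ and in $\cG_2$. Indeed, one can truncate $g$ to a large box and restore the lost mass by adding a small multiple of $1-g$ on a fixed box. So $\cG_*=\cG_2$, and every $g\in\cG$ is a profile.
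\end{proof}

\begin{remark}
Among all $g$ for which $g/2\pi$ has first marginal $\rho$ and conditional mean $u$, the droplet $\{|y-u|<\pi\rho\}$ minimizes the kinetic energy $\frac1{2\pi}\iint y^2g$. The minimum is $\int(u^2\rho+\frac{\pi^2}3\rho^3)\,\rd s$. This is the integrand of the fluid action in \cite{Ma,HM}, whose pressure term thus comes from the bound $g\le1$.
\end{remark}

\section{An uncertainty principle for the Dunkl transform}\label{s:UP}

For weakly open sets $\cU,\cV$ of probability measures on $\R$, define
\[
\Theta_N(\cU,\cV)=\big\|\mathbf 1_{\{\mu_a\in\cV\}}\,\cF\,\Pi\,\mathbf 1_{\{\mu_x\in\cU\}}\big\| .
\]

\begin{thm}\label{t:UP}
Assume \eqref{e:standing}, and let $\mu,\nu$ be probability measures on $\R$.
\begin{enumerate}
\item If $(\mu,\nu)$ is admissible, then $\Theta_N(\cU,\cV)\to1$ for all neighborhoods $\cU$ of $\mu$ and $\cV$ of $\nu$.
\item Otherwise there are neighborhoods $\cU,\cV$ and $c>0$ such that $\Theta_N(\cU,\cV)\le e^{-c\kappa N}$ for all large $N$.
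\end{enumerate}
\end{thm}

\begin{remark}\label{r:GR}
By the continuous Gale--Ryser theorem \cite{Lo,Ke}, a pair of absolutely continuous measures is admissible if and only if
\[
\mu(A)+\nu(B)\le1+\frac{|A||B|}{2\pi}\qquad\text{for all Borel sets $A,B$ of finite length}.
\]
We do not use this criterion in the proofs. Uniform measures on intervals of lengths $\ell,\ell'$ are admissible exactly when $\ell\ell'\ge2\pi$. Semicircle laws of radii $r,r'$ are admissible exactly when $rr'\ge2$.
\end{remark}

Part (2) is proved by conjugating with exponential weights, in the manner of Combes and Thomas \cite{CT}.

\begin{proof}[Proof of Theorem \ref{t:UP}]
For (1), take states whose profile has marginals $2\pi\mu$ and $2\pi\nu$. By \eqref{e:avg} and \eqref{e:profile}, $\mu_x\to\mu$ in probability under $|\psi_N|^2\Delta$, and $\mu_a\to\nu$ in probability under $|\cF\psi_N|^2\Delta$. This gives (1).

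For (2), note that $(\mu,\nu)\notin\cK$. In types $B$ and $D$ this uses the fact that a coupling of symmetric measures can be symmetrized. By the Hahn--Banach theorem there are real $f,h\in C(\overline\R)$ and $\delta>0$ such that
\[
\mu(f)+\nu(h)<m_*-\delta,\qquad m_*=\min_{(\mu',\nu')\in\cK}\big(\mu'(f)+\nu'(h)\big).
\]
In types $B$ and $D$ we may take $f$ and $h$ even, since $\cK$ is convex and invariant under reflection. By uniform approximation, we may also assume that each of $f,h$ is a constant plus a Schwartz function whose Fourier transform is supported in some interval $[-\ell,\ell]$. Set
\[
F=\frac1N\sum_jf(x_j),\qquad G=\frac1N\sum_jh(p_j).
\]
These are bounded operators that commute with $W$. By Proposition \ref{p:char}(1), every character takes a value at least $m_*$ on $\Pi(F+G)\Pi$. Hence
\begin{equation}\label{e:energy}
F+G\ge m_*-o(1)\quad\text{on }\cS_N .
\end{equation}

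By \eqref{e:leibniz}, for real $t$ we have
\[
e^{itMF}Ge^{-itMF}=\frac1N\sum_jh\big(p_j-tf'(x_j)\big).
\]
For $|u|\le\ell$, the Dyson series for $e^{iu(p_j-tf'(x_j))}$ defines an entire function of $t$. It differs from $e^{iup_j}$ by at most $e^{\ell|t|\|f'\|_\infty}-1$ in norm. Write $h$ as a Fourier integral and continue to imaginary $t$. We obtain a constant $C$, independent of $N$, such that
\begin{equation}\label{e:conj}
\big\|e^{-tMF}Ge^{tMF}-G\big\|\le Ct,\qquad0\le t\le1 .
\end{equation}

For $\psi\in\cS_N$, the vector $v(t)=e^{-tMF}e^{-tMG}\psi$ solves $v'=-M(F+e^{-tMF}Ge^{tMF})v$. By \eqref{e:energy}, \eqref{e:conj} and Gr\"onwall's inequality,
\[
\big\|e^{-tMF}e^{-tMG}\big\|_{\cS_N}\le\exp\big(-M(tm_*-Ct^2/2-o(1))\big).
\]
Let $\cU=\{\mu':\mu'(f)<\mu(f)+\delta/4\}$ and $\cV=\{\nu':\nu'(h)<\nu(h)+\delta/4\}$. Let $\mathbf 1_\cU$ and $\mathbf 1_\cV$ denote the corresponding spectral projections of $F$ and $G$. By \eqref{e:fourier}, $\Theta_N(\cU,\cV)$ is the norm of $\mathbf 1_\cU\mathbf 1_\cV$ on $\cS_N$. Therefore
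\[
\Theta_N(\cU,\cV)\le\|\mathbf 1_\cU e^{tMF}\|\,\|e^{-tMF}e^{-tMG}\|_{\cS_N}\,\|e^{tMG}\mathbf 1_\cV\|
\le\exp\big(-M(t\delta/2-Ct^2/2-o(1))\big).
\]
Taking $t>0$ small proves (2).
\end{proof}

\section{Large-$N$ asymptotics of oscillatory Bessel functions}\label{s:bessel}

In this section $k>0$ and $k_0\ge0$ are fixed, so that $M$ is of order $N^2$. Let $\mu,\nu$ be probability measures with finite second moments and with $\Sigma(\mu),\Sigma(\nu)>-\infty$. A sequence of pairs $x,a\in\R^N$ \emph{approximates} $(\mu,\nu)$ if $\mu_x\to\mu$ and $\mu_a\to\nu$ weakly, and $|x|^2+|a|^2=O(N)$. Set
\[
L(\mu,\nu)=\frac34+\frac{\Sigma(\mu)+\Sigma(\nu)}2 .
\]

\begin{thm}\label{t:Bessel}
There is a constant $c\ge0$ such that every sequence approximating $(\mu,\nu)$ satisfies
\begin{equation}\label{e:upper}
\limsup_{N\to\infty}\frac1{\kappa N}\log|J(a,i\kappa x)|\le-L(\mu,\nu)-c .
\end{equation}
If $(\mu,\nu)$ is not admissible, one can take $c>0$. If $(\mu,\nu)$ is admissible, there is an approximating sequence for which
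\begin{equation}\label{e:lower}
\lim_{N\to\infty}\frac1{\kappa N}\log|J(a,i\kappa x)|=-L(\mu,\nu).
\end{equation}
\end{thm}

\begin{remark}
Introduce a coupling constant $t>0$ by considering $J(a,it\kappa x)$, which amounts to dilating $\mu$. By Remark \ref{r:GR}, for absolutely continuous $\mu,\nu$ the value $-L(\mu,\nu)-\frac12\log t$ is attained exactly when $t\ge t_c$, where
\[
t_c=2\pi\sup_{0<|A|,|B|<\infty}\frac{\mu(A)+\nu(B)-1}{|A||B|}.
\]
The critical coupling is the same for all multiplicities and all classical root systems.
\end{remark}

\subsection{Upper bound}

Choose neighborhoods $\cU,\cV$ of $\mu,\nu$ and $c\ge0$ such that $\Theta_N(\cU,\cV)\le e^{-cM}$ for large $N$. One can always take $c=0$. By Theorem \ref{t:UP}, one can take $c>0$ if $(\mu,\nu)$ is not admissible. Fix an approximating sequence $x,a$. There is $\delta\in(0,1)$ such that, for large $N$, moving each coordinate of $x$ and $a$ by at most $\delta$ keeps their empirical measures in $\cU$ and $\cV$. Let $\theta,\theta'$ be independent and uniform on $[-1,1]^N$. We first bound an average of $\log|J|$.

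\begin{lem}\label{l:avg}
For fixed $t,t'$ with $0<|t|,|t'|<\delta$,
\[
\limsup_{N\to\infty}\frac1M\,\E\log\big|J\big(a+t'\theta',i\kappa(x+t\theta)\big)\big|\le-L(\mu,\nu)-c .
\]
\end{lem}

\begin{proof}
The points $\tilde x=x+t\theta$ and $\tilde a=a+t'\theta'$ are uniform on cubes $Q$ and $Q'$. By \eqref{e:kernel}, the kernel
\[
K(\tilde a,\tilde x)=Z_N^{-1}J(\tilde a,-i\kappa\tilde x)\,\Delta(\tilde a)^{1/2}\Delta(\tilde x)^{1/2}
\]
defines an operator from $L^2(Q)$ to $L^2(Q')$ of norm at most $e^{-cM}$.

On these cubes $\kappa|\tilde a||\tilde x|\le CM$ and $\Delta\le e^{CM}$, and $Z_N^{-1}\le e^{CM}$ by \eqref{e:Z}. By \eqref{e:laplace}, $J(\tilde a,-i\kappa\tilde x)$ differs from its Taylor polynomial in $\tilde x$ of degree less than $d$ by at most $(CM)^d/d!$. Take $d=\lceil C'M\rceil$ with $C'$ large. Then $K$ is the sum of a kernel of rank at most $d^N$ and a kernel of Hilbert--Schmidt norm at most $e^{-cM}$. Consequently
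\[
\|K\|_{\rm HS}\le3d^{N/2}e^{-cM}=e^{-cM+o(M)} .
\]
The volumes of $Q$ and $Q'$ are $e^{O(N)}$. So Jensen's inequality gives $\E\log|K|\le-cM+o(M)$.

It remains to bound $\E\log\Delta$ from below. The function $\lambda_t(u)=\E\log|u+t(\theta_1-\theta_2)|$ is continuous, is bounded below, and grows logarithmically. In all types,
\[
\frac1M\,\E\log\Delta(\tilde x)=\iint\lambda_t(s-s')\,\rd\mu_x(s)\,\rd\mu_x(s')+o(1).
\]
The lower limit of the right side is at least $\Sigma(\mu*\upsilon_t)$, where $\upsilon_t$ is the uniform distribution on $[-|t|,|t|]$. Since $\Sigma$ is concave and translation invariant, $\Sigma(\mu*\upsilon_t)\ge\Sigma(\mu)$. The same argument applies to $\tilde a$. Finally,
\[
\log|J(\tilde a,i\kappa\tilde x)|=\log|K|+\log Z_N-\tfrac12\log\Delta(\tilde x)-\tfrac12\log\Delta(\tilde a),
\]
and the lemma follows from \eqref{e:Z}.
\end{proof}

\begin{proof}[Proof of \eqref{e:upper}]
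Let $\varphi$ be an entire function with $|\varphi(\zeta)|\le e^{\tau|\im\zeta|}$. For non-real $\zeta$, the function $\log|\varphi(\zeta)|-\tau|\im\zeta|$ is at most the Poisson integral of the values of $\log|\varphi|$ on $\R$; see \cite[Chapter III]{Ko}. Combine this with the submean inequality on the circle $|\zeta|=\epsilon$. We get
\begin{equation}\label{e:jensen}
\log|\varphi(0)|\le\tau\epsilon+\int\log|\varphi(t)|\,\rd n_\epsilon(t),
\end{equation}
where $n_\epsilon$ is the dilation by $\epsilon$ of a fixed absolutely continuous probability measure on $\R$. The integrand is non-positive, so the inequality persists if we integrate only over $|t|<\delta$.

By \eqref{e:laplace}, we can apply \eqref{e:jensen} to $\zeta\mapsto J(a,i\kappa(x+\zeta\theta))$ with $\tau=\kappa|a||\theta|=O(M)$. By the symmetry of $J$, we can then apply it in the variable $a$, again with $\tau=O(M)$. Averaging over $\theta$ and $\theta'$ gives
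\[
\frac1M\log|J(a,i\kappa x)|\le C\epsilon+\iint_{|t|,|t'|<\delta}\frac1M\,\E\log\big|J\big(a+t'\theta',i\kappa(x+t\theta)\big)\big|\,\rd n_\epsilon(t)\,\rd n_\epsilon(t').
\]
Since the integrand is non-positive, Fatou's lemma and Lemma \ref{l:avg} bound the upper limit by
\[
C\epsilon-\big(L(\mu,\nu)+c\big)\,n_\epsilon\big((-\delta,\delta)\big)^2 .
\]
Letting $\epsilon\to0$ proves \eqref{e:upper}.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of \eqref{e:lower}]
Let $\mu,\nu$ be the marginals of $g/2\pi$, where $g\in\cG$. Then $g\in\cG_2$. Take the states $\psi_N$ given by Theorem \ref{t:main}(1), satisfying \eqref{e:moments}. Fix a metric for weak convergence, and let
\[
A_\delta=\{x:\operatorname{dist}(\mu_x,\mu)<\delta,\ |x|^2\le CN\},\qquad
B_\delta=\{a:\operatorname{dist}(\mu_a,\nu)<\delta,\ |a|^2\le CN\}.
\]
By \eqref{e:moments} and Markov's inequality, we can choose $C$ independently of $\delta$ so that, for large $N$, the set $A_\delta$ has mass at least $9/10$ under $|\psi_N|^2\Delta$ and $B_\delta$ has mass at least $9/10$ under $|\cF\psi_N|^2\Delta$. Then
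\[
\|\mathbf 1_{B_\delta}\cF\,\mathbf 1_{A_\delta}\psi_N\|\ge\sqrt{9/10}-\sqrt{1/10}>1/2 .
\]
The operator norm is at most the Hilbert--Schmidt norm, so \eqref{e:kernel} gives
\begin{equation}\label{e:HS}
\frac14\le Z_N^{-2}\sup_{x\in A_\delta,\,a\in B_\delta}|J(a,i\kappa x)|^2\int_{A_\delta}\Delta\int_{B_\delta}\Delta .
\end{equation}

For fixed $\epsilon\in(0,1)$, uniformly on $A_\delta$,
\[
\frac1M\log\Delta(x)\le\iint\log\max(|s-s'|,\epsilon)\,\rd\mu_x(s)\,\rd\mu_x(s')+o(1).
\]
The functional on the right is weakly continuous on measures with second moment at most $C$. Its value at $\mu$ decreases to $\Sigma(\mu)$ as $\epsilon\to0$. The volume of $A_\delta$ is at most $e^{O(N)}$. Hence
\[
\limsup_{\delta\to0}\limsup_{N\to\infty}\frac1M\log\int_{A_\delta}\Delta\le\Sigma(\mu),
\]
and likewise for $B_\delta$ and $\nu$. Together with \eqref{e:HS} and \eqref{e:Z}, this yields
\[
\liminf_{\delta\to0}\liminf_{N\to\infty}\frac1M\log\sup_{x\in A_\delta,\,a\in B_\delta}|J(a,i\kappa x)|\ge-L(\mu,\nu).
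\]
Let $\delta=\delta_N$ tend to $0$ slowly, and choose near-maximizers $x\in A_{\delta_N}$ and $a\in B_{\delta_N}$. This sequence approximates $(\mu,\nu)$, and along it the lower limit is at least $-L(\mu,\nu)$. By \eqref{e:upper} the limit exists and equals $-L(\mu,\nu)$. This completes the proof of Theorem \ref{t:Bessel}.
\end{proof}

\end{document}
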